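\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uin}{u_{\mathrm{in}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\bW}{d\overleftarrow{W}}
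\DeclareMathOperator{\tr}{tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The zero-noise limit in every dimension]{The zero-noise limit of mean-field stochastic conservation laws in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fjordholm and {\O}rke perturbed a scalar conservation law by transport noise and a mean-field drift. They showed that the entropy solution is recovered as the noise vanishes, provided that the space dimension is one, the flux is uniformly convex, and the bounded initial datum is integrable and locally of bounded variation. We prove convergence in every dimension, for every locally Lipschitz flux and every bounded datum. For data with $\sigma\in(0,1]$ derivatives in $L^1$ and noise of size $\eps$, the error is of order $\eps^\sigma$, and this order is optimal. The proof combines an exact formula for the fluctuations with a sharp, flux-independent $L^1$ gradient estimate for viscous conservation laws.
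\end{abstract}

\maketitle

\section{Introduction}

\subsection{Noise as a selection principle}

A differential equation with many solutions may have only one after noise is added. One can then ask which solution survives when the noise is removed again. For ordinary differential equations with bounded drift, well-posedness with noise goes back to Zvonkin~\cite{Zvo} and Veretennikov~\cite{Ver}. The limit is more delicate. It can be random, as shown by Bafico and Baldi~\cite{BB} and, for transport equations, by Attanasio and Flandoli~\cite{AF}. In two or more dimensions it need not exist, even for divergence-free H\"older drifts; see Galeati, Giovagnini and Sorella~\cite{GGS}.

We study this question for the scalar conservation law
\begin{equation}\label{eq:cl}
\partial_t u+\nabla\cdot f(u)=0\quad\text{in }\R^d\times(0,T),\qquad u|_{t=0}=\uin .
\end{equation}
Among its weak solutions, the one that ought to be selected is Kruzhkov's entropy solution~\cite{Kru}. Transport noise alone does not select it, since a random translation of space removes such noise from the equation. Fjordholm and {\O}rke~\cite{FO} found a perturbation that is well posed without any entropy condition, and proved that it selects the entropy solution in the one-dimensional convex case. They left open the extensions to several dimensions, to non-convex fluxes and to more general data. This paper settles all three.

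\subsection{Overview and main results}

The model of~\cite{FO} is
\begin{equation}\label{eq:spde}
\begin{cases}
du^\eps+\nabla\cdot\bigl(a(m^\eps)u^\eps\bigr)\,dt+\eps\nabla u^\eps\circ dW_t=0,\\
m^\eps=\E[u^\eps],\qquad u^\eps|_{t=0}=\uin,
\end{cases}
\end{equation}
where $W$ is a $d$-dimensional Brownian motion and $a(v)\coloneqq(f(v)-f(0))/v$. We put $a(0)\coloneqq f'(0)$ if this derivative exists, and $a(0)\coloneqq0$ otherwise. The mean solves the viscous conservation law
\begin{equation}\label{eq:visc}
\partial_tm^\eps+\nabla\cdot f(m^\eps)=\tfrac{\eps^2}{2}\Delta m^\eps,\qquad m^\eps|_{t=0}=\uin .
\end{equation}
Time is written as a subscript, and $\pair{\rho}{\vartheta}$ is the integral of $\vartheta$ against a function or measure $\rho$. Let $X_{s,t}$ be the stochastic flow of
\begin{equation}\label{eq:sde}
dX_t=a\bigl(m_t^\eps(X_t)\bigr)\,dt+\eps\,dW_t .
\end{equation}
Throughout the paper, $u^\eps$ is the pushforward of the datum along this flow:
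\begin{equation}\label{eq:push}
\pair{u^\eps_t}{\vartheta}=\int_{\R^d}\vartheta\bigl(X_{0,t}(x)\bigr)\uin(x)\,dx .
\end{equation}
For $f\in C^{1,\alpha}_\loc$, this is the unique weak solution of~\eqref{eq:spde} obtained in~\cite[Theorem~1.1]{FO}. For locally Lipschitz $f$, we show in Proposition~\ref{prop:wp} that it is the unique solution adapted to the Brownian filtration.

Our main result identifies the zero-noise limit.

\begin{theorem}\label{thm:main}
Let $d\geq1$, let $f\colon\R\to\R^d$ be locally Lipschitz, and let $\uin\in L^\infty(\R^d)$. Let $u$ be the entropy solution of~\eqref{eq:cl}, and let $p\in[1,\infty)$.
\begin{enumerate}[label=(\roman*)]
\item For every $\vartheta\in C_c(\R^d)$,
\[
\lim_{\eps\to0}\E\Bigl[\sup_{t\in[0,T]}\bigl|\pair{u_t^\eps-u_t}{\vartheta}\bigr|^p\Bigr]=0 .
\]
\item For every bounded Borel function $\vartheta$ with bounded support,
\[
\lim_{\eps\to0}\sup_{t\in[0,T]}\E\Bigl[\bigl|\pair{u_t^\eps-u_t}{\vartheta}\bigr|^p\Bigr]=0 .
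\]
\end{enumerate}
If also $\uin\in L^1(\R^d)$, then (i) holds for all $\vartheta\in C_b(\R^d)$, and (ii) holds for all bounded Borel $\vartheta$.
\end{theorem}

Theorem~1.2 of~\cite{FO} is assertion (i) for $\vartheta\in C_b(\R)$, under the hypotheses $d=1$, $f\in C^2$, $\inf f''>0$ and $\uin\in BV_\loc\cap L^1\cap L^\infty$. It comes with no rate, and we know of no later extension of it.

To state rates for data that need not decay, we use weights. For $\lambda\in[0,1]$, set
\begin{gather*}
w_\lambda(x)\coloneqq e^{-\lambda\sqrt{1+|x|^2}},\qquad
\norm{g}_{L^1_\lambda}\coloneqq\int_{\R^d}|g|\,w_\lambda\,dx,\\
\omega_\lambda(r)\coloneqq\sup_{|h|\leq r}\norm{\uin(\cdot+h)-\uin}_{L^1_\lambda}.
\end{gather*}

\begin{theorem}\label{thm:rate}
In the setting of Theorem~\ref{thm:main}, let either $\lambda=1$, or $\lambda=0$ and $\uin\in L^1(\R^d)$. Assume that $\omega_\lambda(r)\leq Lr^\sigma$ for $0<r\leq1$, where $\sigma\in(0,1]$. Then the following hold for $0<\eps\leq1$.
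\begin{enumerate}[label=(\roman*)]
\item If $\vartheta$ is Borel and $|\vartheta|\leq w_\lambda$, then
\[
\bigl\|\pair{u^\eps_t-u_t}{\vartheta}\bigr\|_{L^p(\Omega)}\leq CL\,(\eps\sqrt t)^\sigma\qquad\text{for all }t\in[0,T].
\]
\item If $\vartheta\in C^1(\R^d)$ and $|\vartheta|+|\nabla\vartheta|\leq w_\lambda$, then
\[
\Bigl\|\sup_{t\in[0,T]}\bigl|\pair{u^\eps_t-u_t}{\vartheta}\bigr|\Bigr\|_{L^p(\Omega)}\leq CL\,\eps^\sigma .
\]
\end{enumerate}
The constant $C$ depends only on $d,p,\sigma,T$ and the Lipschitz constant of $f$ on $[-\norm{\uin}_{L^\infty},\norm{\uin}_{L^\infty}]$. When $\lambda=0$, the constant in (i) does not depend on $f$.
\end{theorem}

In particular, the error is $O(\eps)$ for data of bounded variation. The exponent is optimal for every $\sigma\in(0,1]$ and every $d$. When $d\geq2$ it is optimal even for smooth test functions (Proposition~\ref{prop:sharp}).

Both theorems rely on a deterministic estimate which we have not found in the literature. It says that a viscous conservation law smooths $L^1$ into $BV$ at least as well as the heat equation does. Let $K_t$ denote the density of $\eps W_t$.

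\begin{theorem}\label{thm:smoothing}
Let $f$ be locally Lipschitz and $\uin\in L^1\cap L^\infty(\R^d)$. Then the solution of~\eqref{eq:visc} satisfies
\[
\norm{\nabla m^\eps_t}_{L^1}\leq\norm{\nabla K_t}_{L^1}\norm{\uin}_{L^1}=\frac{c_d}{\eps\sqrt t}\norm{\uin}_{L^1}\qquad\text{for all }t>0,
\]
where $c_d\coloneqq\E|W_1|$. The constant is best possible.
\end{theorem}

\subsection{Motivation and connection to earlier work}

The proof in~\cite{FO} shows that the trajectories of~\eqref{eq:sde} converge. It uses Oleinik's one-sided estimate, which needs convexity, and the uniqueness of particle paths due to Fjordholm, M{\ae}hlen and {\O}rke~\cite{FMO}, which is one-dimensional. We do not study the limit of the trajectories. Since $\E[u^\eps]=m^\eps\to u$, it is enough to show that $\pair{u^\eps_t}{\vartheta}$ concentrates around its mean. This takes two steps.

First, the fluctuation is a backward It\^o integral:
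\begin{equation}\label{eq:intro-rep}
\pair{u_t^\eps-m_t^\eps}{\vartheta}=-\eps\int_0^t\pair{\nabla m^\eps_s}{\vartheta\circ X_{s,t}}\cdot\bW_s .
\end{equation}
The flow enters only through the bounded function $\vartheta\circ X_{s,t}$, and is never differentiated. The variance is therefore controlled by
\begin{equation}\label{eq:intro-V}
\eps^2\int_0^T\norm{\nabla m_s^\eps}_{L^1}^2\,ds .
\end{equation}
Formula~\eqref{eq:intro-rep} is of Clark--Ocone type, and is a relative of the fluctuation--dissipation relation of Drivas and Eyink~\cite{DE}. We prove it by testing against stochastic exponentials. This is a form of the Wiener chaos method of Le Jan and Raimond~\cite{LJR} and Maurelli~\cite{Mau}, from which our uniqueness argument is also taken.

Second, we show that a weighted version of~\eqref{eq:intro-V} tends to zero. For $BV$ data this follows from the decay of total variation. For bounded data the energy inequality only shows that it stays bounded, and something more is needed. We prove that the $L^1$ modulus of continuity of $m^\eps$ is a subsolution of the one-dimensional heat equation. This is an $L^1$ counterpart of the reflection coupling of Lindvall and Rogers~\cite{LR} and of the two-point method of Andrews and Clutterbuck~\cite{AC}. Sharp flux-independent smoothing estimates between Lebesgue spaces are due to Carlen and Loss~\cite{CL}. The bound we use for $m^\eps-u$ is Kuznetsov's~\cite{Kuz}; we include a short proof of its weighted form.

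\begin{example}
The Riemann data $\uin(x)=\pm\operatorname{sgn}x$ for Burgers' equation are simulated in~\cite{FO}. They are not integrable, so the convergence theorem there does not apply to them. Theorem~\ref{thm:rate} applies with $\lambda=\sigma=1$, and Proposition~\ref{prop:sharp} shows that the error is exactly of order $\eps$.
\end{example}

As observed in~\cite{FO}, strong convergence in space fails in general. Indeed, the flow is a homeomorphism, so $u^\eps_t$ has total mass $\norm{\uin}_{L^1}$ in absolute value, whereas $\norm{u_t}_{L^1}$ can decrease.

\section{Preliminaries}

We take $0<\eps\leq1$, write $m=m^\eps$ when $\eps$ is fixed, and set
\[
M\coloneqq\norm{\uin}_{L^\infty},\qquad A\coloneqq\operatorname{Lip}\bigl(f;[-M,M]\bigr),\qquad\nu\coloneqq\eps^2/2,\qquad\kappa\coloneqq\lambda A+\lambda^2\nu .
\]
We may assume $M>0$. Then $|a|\leq A$ on $[-M,M]$.

\subsection{Weights and conservation laws}\label{sec:cl}

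The function $\sqrt{1+|x|^2}$ is convex and $1$-Lipschitz. Hence, for every symmetric matrix $B$ with $0\leq B\leq\nu I$,
\begin{equation}\label{eq:weight}
w_\lambda(x)\leq e^{\lambda|x-y|}w_\lambda(y),\qquad|\nabla w_\lambda|\leq\lambda w_\lambda,\qquad\tr(B\nabla^2w_\lambda)\leq\lambda^2\nu w_\lambda .
\end{equation}
Dividing a translation into $\lceil k\rceil$ equal steps gives
\begin{equation}\label{eq:doubling}
\omega_\lambda(kr)\leq(1+k)e^{\lambda kr}\omega_\lambda(r)\qquad(k,r>0).
\end{equation}
For every bounded datum, $\omega_1(r)\to0$ as $r\to0$.

We use the following classical facts; see~\cite{Kru,HR,Daf}. Equation~\eqref{eq:visc} has a unique bounded weak solution. It takes values in the closed convex hull of the essential range of $\uin$, belongs to $C([0,T];L^1_\loc)$, and is continuous for $t>0$. If $f$ is smooth and $\uin\in C_b^\infty$, then $m\in C_b^\infty(\R^d\times[0,T])$. As $\eps\to0$, $m^\eps$ converges in $C([0,T];L^1_\loc)$ to the entropy solution $u$.

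By \emph{smooth approximation} we mean the following. Extend $f|_{[-M,M]}$ by constants, and mollify both this flux and $\uin$. The bounds $A$ and $M$ are preserved. For fixed $\eps$, Duhamel's formula and Gronwall's inequality show that the corresponding solutions converge to $m$ in $C([0,T];L^1_\lambda)$ for every $\lambda>0$.

\subsection{Stochastic flows and backward integrals}

Let $\F_{s,t}$ be the completed $\sigma$-algebra generated by the increments of $W$ on $[s,t]$.

\begin{theorem}[Veretennikov~\cite{Ver}; Mohammed, Nilssen and Proske~{\cite[Theorem~3]{MNP}}]
Let $b\colon\R^d\times[0,T]\to\R^d$ be bounded and Borel. The equation $dX_t=b_t(X_t)\,dt+\eps\,dW_t$, $X_s=x$, has a unique strong solution $X_{s,t}(x)$, which is $\F_{s,t}$-measurable. There is a version that is almost surely continuous in $(s,t,x)$ and forms a flow of homeomorphisms of $\R^d$.
\end{theorem}

Suppose that $|b|\leq A$, as is the case for $b=a(m)$. Almost surely, for all $x$ and all $s\leq t'\leq t$,
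\begin{equation}\label{eq:disp}
|X_{s,t}(x)-X_{s,t'}(x)|\leq A(t-t')+\eps|W_t-W_{t'}| .
\end{equation}
Put $W^*\coloneqq\sup_{t\leq T}|W_t|$ and $\Gamma_\lambda\coloneqq e^{\lambda(AT+2W^*)}$. This random variable has moments of all orders and does not depend on $\eps$. By~\eqref{eq:weight} and~\eqref{eq:disp},
\begin{equation}\label{eq:Gamma}
w_\lambda(y)\leq\Gamma_\lambda w_\lambda(x)\qquad\text{for all $y$ in the convex hull of }\{X_{s,t}(x):s\leq t\leq T\}.
\end{equation}

Let $H$ be a measurable process with $\E\int_0^T|H_s|^2ds<\infty$, such that $H_s$ is $\F_{s,T}$-measurable for each $s$. Its backward integral is
\[
\int_0^TH_s\cdot\bW_s\coloneqq\int_0^TH_{T-r}\cdot d\widehat W_r,\qquad\widehat W_r\coloneqq W_T-W_{T-r}.
\]
The right-hand side is an ordinary It\^o integral, so the It\^o isometry and the Burkholder--Davis--Gundy (BDG) inequality apply. For a deterministic step function $h\colon[0,T]\to\R^d$, set
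\[
\cE_{s,t}\coloneqq\exp\Bigl(\int_s^th_r\cdot dW_r-\frac12\int_s^t|h_r|^2\,dr\Bigr).
\]
As $h$ varies, the variables $\cE_{0,t}$ span a dense subspace of $L^2(\F_{0,t})$. It\^o's formula for $\widehat W$ gives
\begin{equation}\label{eq:backexp}
\cE_{0,T}=1+\int_0^T\cE_{s,T}\,h_s\cdot\bW_s .
\end{equation}

\subsection{Linear parabolic equations}

Let $b$, $X$ and $h$ be as above. For $g\in L^1_1$, define a signed Radon measure $S^h_{s,t}g$ by
\[
\pair{S^h_{s,t}g}{\vartheta}\coloneqq\E\bigl[\cE_{s,t}\pair{g}{\vartheta\circ X_{s,t}}\bigr].
\]

\begin{lemma}\label{lem:linear}
Let $g\in L^1_1$ and $F\in L^1((0,T);L^1_1)$. There is exactly one weakly measurable family of signed Radon measures $(\rho_t)_{t\in[0,T]}$ such that $\sup_t\pair{|\rho_t|}{w_1}<\infty$ and
\begin{equation}\label{eq:linear}
\pair{\rho_t}{\vartheta}=\pair{g}{\vartheta}+\int_0^t\Bigl(\pair{\rho_s}{(b_s+\eps h_s)\cdot\nabla\vartheta+\nu\Delta\vartheta}+\pair{F_s}{\vartheta}\Bigr)ds
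\end{equation}
for all $t$ and all $\vartheta\in C_c^\infty(\R^d)$. It is given by
\[
\rho_t=S^h_{0,t}g+\int_0^tS^h_{s,t}F_s\,ds .
\]
\end{lemma}

\begin{proof}
By It\^o's formula,
\[
\E\bigl[\cE_{s,t}\vartheta(X_{s,t}(x))\bigr]=\vartheta(x)+\int_s^t\E\Bigl[\cE_{s,r}\bigl((b_r+\eps h_r)\cdot\nabla\vartheta+\nu\Delta\vartheta\bigr)(X_{s,r}(x))\Bigr]dr .
\]
By~\eqref{eq:Gamma}, $\pair{|S^h_{s,t}g|}{w_1}\leq C\norm{g}_{L^1_1}$. Fubini's theorem now shows that the stated formula defines a solution.

For uniqueness, let $g=0$ and $F=0$, and put $N(t)\coloneqq\pair{|\rho_t|}{w_1}$. For $\vartheta\in C_c^\infty$, the function $K_{t-s}*\vartheta$ and its derivatives have Gaussian decay, so it may be used as a time-dependent test function. This gives
\[
\pair{\rho_t}{\vartheta}=\int_0^t\pair{\rho_s}{(b_s+\eps h_s)\cdot\nabla K_{t-s}*\vartheta}\,ds .
\]
If $|\vartheta|\leq w_1$, then $|\nabla K_{t-s}*\vartheta|\leq C_\eps(t-s)^{-1/2}w_1$ by~\eqref{eq:weight}. Hence
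\[
N(t)\leq C_\eps\int_0^t(t-s)^{-1/2}N(s)\,ds .
\]
Since $N$ is bounded, iteration gives $N=0$.
\end{proof}

Taking $b=a(m)$, $h=0$ and $F=0$, and using $a(m)m=f(m)-f(0)$, we find that the measure defined by~\eqref{eq:push} satisfies
\begin{equation}\label{eq:mean}
\E[u^\eps_t]=m^\eps_t .
\end{equation}

\section{The mean field}

This section is deterministic. We estimate $\nabla m^\eps$ and $m^\eps-u$, and deduce that the weighted form of~\eqref{eq:intro-V} vanishes with $\eps$.

\subsection{A comparison principle}

Both estimates come from one lemma, in which part of the diffusion acts on an auxiliary variable $y$.

\begin{lemma}\label{lem:kato}
Let $\lambda\in(0,1]$ and $\mu>0$, and let $B$ be a constant symmetric matrix with $0\leq B\leq\nu I$. Let $z(x,y,t)$ and $c(x,y,t)$ be smooth and bounded, with bounded derivatives, on $\R^d\times\R^k\times[0,T]$. Suppose that $|c|\leq A$ and
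\[
\partial_tz+\nabla_x\cdot(cz)=\tr(B\nabla_x^2z)+\mu\Delta_yz .
\]
Set $G_t(y)\coloneqq\norm{z(\cdot,y,t)}_{L^1_\lambda}$. Then:
\begin{enumerate}[label=(\roman*)]
\item $G_t\leq e^{\kappa t}e^{\mu t\Delta}G_0$ on $\R^k$.
\item If $k=1$ and $z(x,0,t)\equiv0$, then $G_t\leq e^{\kappa t}e^{\mu t\Delta}\widetilde G_0$ on $(0,\infty)$, where $\widetilde G_0$ is the odd extension of $G_0|_{(0,\infty)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\delta>0$ let $\eta(z)\coloneqq\sqrt{z^2+\delta^2}-\delta$. This function is smooth and convex, and it satisfies $0\leq\eta(z)\leq|z|$ and $|\eta(z)-z\eta'(z)|\leq\delta$. Multiplying the equation by $\eta'(z)$ gives
\[
\partial_t\eta(z)+\nabla_x\cdot\bigl(c\,\eta(z)\bigr)\leq\tr\bigl(B\nabla_x^2\eta(z)\bigr)+\mu\Delta_y\eta(z)+\delta\norm{\nabla_x\cdot c}_{L^\infty}.
\]
Integrate against $w_\lambda(x)$ and use~\eqref{eq:weight}. The smooth bounded function $G^\delta\coloneqq\int\eta(z)w_\lambda\,dx$ then satisfies
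\[
\partial_tG^\delta\leq\mu\Delta_yG^\delta+\kappa G^\delta+C\delta,
\]
with $C$ independent of $\delta$. Thus $e^{-\kappa t}G^\delta-C\delta t$ is a bounded subsolution of the heat equation, with initial value at most $G_0$. In case (ii) it is also nonpositive at $y=0$. Apply the maximum principle on $\R^k$ in case (i) and on $(0,\infty)$ in case (ii), and let $\delta\to0$.
\end{proof}

\subsection{Gradient and error estimates}

Let $k_t$ be the density of a centred real Gaussian variable with variance $\eps^2t$. In the next statement, norms of derivatives are understood as weighted total variations.

\begin{proposition}\label{prop:grad}
For every $\lambda\in[0,1]$, every $t\in(0,T]$ and every unit vector $e$,
\begin{equation}\label{eq:directional}
\norm{\partial_em_t}_{L^1_\lambda}\leq e^{\kappa t}\int_0^\infty|k_t'(r)|\,\norm{\uin(\cdot+re)-\uin(\cdot-re)}_{L^1_\lambda}\,dr .
\end{equation}
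Moreover,
\begin{equation}\label{eq:gradbias}
\eps\sqrt t\,\norm{\nabla m_t}_{L^1_\lambda}+\norm{m_t-u_t}_{L^1_\lambda}\leq C\,\omega_\lambda(\eps\sqrt t),
\end{equation}
where $C$ depends only on $d,A,T$, and only on $d$ if $\lambda=0$.
\end{proposition}

\begin{proof}
We first take $\lambda>0$ and assume that the flux and the datum are smooth. For $y\in\R$, set
\[
z(x,y,t)\coloneqq m_t(x+ye)-m_t(x-ye).
\]
The corresponding difference of fluxes equals $cz$, where $c$ is the average of $f'$ between the two values of $m$. Hence $\partial_tz+\nabla_x\cdot(cz)=\nu\Delta_xz$ and $|c|\leq A$. The key observation is that $\partial_e^2z=\partial_y^2z$, so the equation can be rewritten as
\[
\partial_tz+\nabla_x\cdot(cz)=\nu(\Delta_x-\partial_e^2)z+\nu\,\partial_y^2z .
\]
Lemma~\ref{lem:kato}(ii) applies with $B=\nu(I-e\otimes e)$ and $\mu=\nu$. It gives
\[
G_t(y)\leq e^{\kappa t}\int_0^\infty\bigl(k_t(r-y)-k_t(r+y)\bigr)G_0(r)\,dr\qquad(y>0).
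\]
Dividing by $2y$ and letting $y\downarrow0$ proves~\eqref{eq:directional}.

Next, let $0<\eps'<\eps$ and $\nu'\coloneqq(\eps')^2/2$. For $y\in\R^d$, set $z(x,y,t)\coloneqq m^\eps_t(x+y)-m^{\eps'}_t(x)$. With $c$ defined in the same way,
\[
\partial_tz+\nabla_x\cdot(cz)=\nu'\Delta_xz+(\nu-\nu')\Delta_yz .
\]
Lemma~\ref{lem:kato}(i), evaluated at $y=0$, yields
\begin{equation}\label{eq:twovisc}
\norm{m^\eps_t-m^{\eps'}_t}_{L^1_\lambda}\leq e^{\kappa t}\,\E\bigl\|\uin\bigl(\cdot+\sqrt{\eps^2-(\eps')^2}\,W_t\bigr)-\uin\bigr\|_{L^1_\lambda}.
\end{equation}

Both~\eqref{eq:directional} and~\eqref{eq:twovisc} survive smooth approximation: the right-hand sides converge by dominated convergence, and the left-hand sides are lower semicontinuous. Letting $\eps'\to0$ in~\eqref{eq:twovisc} gives
\[
\norm{m_t-u_t}_{L^1_\lambda}\leq e^{\kappa t}\,\E\,\omega_\lambda(\eps|W_t|).
\]
Monotone convergence extends this bound and~\eqref{eq:directional} to $\lambda=0$.

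Finally, the norm in the integrand of~\eqref{eq:directional} is at most $2\omega_\lambda(r)$. Substitute $r=\eps\sqrt t\,\xi$, apply~\eqref{eq:doubling}, and sum over the coordinate directions. This bounds the first term in~\eqref{eq:gradbias}. The second term is bounded by~\eqref{eq:doubling} in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smoothing}]
With $\lambda=0$, inequality~\eqref{eq:directional} gives
\[
\norm{\partial_em_t}_{L^1}\leq2k_t(0)\norm{\uin}_{L^1}=\norm{\partial_eK_t}_{L^1}\norm{\uin}_{L^1}.
\]
The average of $|\xi\cdot e|$ over unit vectors $e$ is a fixed multiple of $|\xi|$, so averaging over $e$ proves the inequality. Since $\nabla K_t=-xK_t/(\eps^2t)$, we have $\norm{\nabla K_t}_{L^1}=c_d/(\eps\sqrt t)$. Equality is approached when $f=0$ and $\uin$ runs through an approximate identity.
\end{proof}

The quantity that will control the fluctuations is
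\[
V^\eps_\lambda(t)\coloneqq\eps^2\int_0^t\norm{\nabla m^\eps_s}_{L^1_\lambda}^2\,ds .
\]

\begin{proposition}\label{prop:V}
For every $\uin\in L^\infty(\R^d)$ we have $\nabla m^\eps\in L^2((0,T);L^1_1)$, and $V_1^\eps(T)\to0$ as $\eps\to0$.
\end{proposition}

\begin{proof}
For smooth flux and datum, multiply~\eqref{eq:visc} by $2mw_1$ and integrate. The entropy flux $\int_0^m2vf'(v)\,dv$ is bounded in modulus by $AM^2$. Using~\eqref{eq:weight}, we get
\[
\eps^2\int_0^\tau\!\!\int_{\R^d}|\nabla m|^2w_1\,dx\,ds\leq\int_{\R^d}(\uin^2-m_\tau^2)w_1\,dx+C\tau\qquad(0<\tau\leq T),
\]
with $C$ independent of $\eps$. This inequality survives smooth approximation. As $w_1$ is integrable, the Cauchy--Schwarz inequality gives the first assertion, together with
\[
V_1^\eps(\tau)\leq C\bigl(\norm{m^\eps_\tau-\uin}_{L^1_1}+\tau\bigr).
\]
On $(\tau,T)$ we use~\eqref{eq:gradbias} instead. Altogether,
\[
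V_1^\eps(T)\leq C\Bigl(\norm{m^\eps_\tau-\uin}_{L^1_1}+\tau+\omega_1(\eps\sqrt T)^2\log\frac T\tau\Bigr).
\]
Hence $\limsup_{\eps\to0}V_1^\eps(T)\leq C(\norm{u_\tau-\uin}_{L^1_1}+\tau)$. The right-hand side tends to zero as $\tau\to0$.
\end{proof}

\section{The stochastic mean-field conservation law}

From now on, $b=a(m)$ and $X$ is the flow of~\eqref{eq:sde}.

\subsection{Existence and uniqueness for Lipschitz fluxes}

The result of this subsection justifies calling~\eqref{eq:push} the solution when $f$ is not in $C^{1,\alpha}_\loc$. It is not used in the convergence proofs.

\begin{definition}\label{def:sol}
A \emph{Brownian solution} of~\eqref{eq:spde} is a process $v$ of signed Radon measures, weakly progressively measurable for $(\F_{0,t})$, with the following properties. We have $\sup_t\E[\pair{|v_t|}{w_1}^2]<\infty$. The mean $n=\E[v]$ is a bounded function, continuous for $t>0$. For all $\vartheta\in C_c^\infty(\R^d)$ and $t\in[0,T]$, almost surely,
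\[
\pair{v_t}{\vartheta}=\pair{\uin}{\vartheta}+\int_0^t\pair{v_s}{a(n_s)\cdot\nabla\vartheta+\nu\Delta\vartheta}\,ds+\eps\int_0^t\pair{v_s}{\nabla\vartheta}\cdot dW_s .
\]
\end{definition}

\begin{proposition}\label{prop:wp}
For locally Lipschitz $f$ and bounded $\uin$, the process~\eqref{eq:push} is the only Brownian solution of~\eqref{eq:spde}, up to modification.
\end{proposition}

\begin{proof}
The moment bound for $u^\eps$ follows from~\eqref{eq:Gamma}, and its mean is $m$ by~\eqref{eq:mean}. Applying It\^o's formula to $\vartheta(X_{0,t}(x))$ and integrating against $\uin$ gives the equation.

Let $v$ be any Brownian solution. Taking expectations shows that $n$ is a bounded weak solution of~\eqref{eq:visc}, so $n=m$. By It\^o's product rule, $\rho_t\coloneqq\E[\cE_{0,t}v_t]$ satisfies~\eqref{eq:linear} with $g=\uin$ and $F=0$. Here the stochastic integrals have mean zero by the BDG inequality and the moment bound, and $\sup_t\pair{|\rho_t|}{w_1}<\infty$ by the Cauchy--Schwarz inequality. Lemma~\ref{lem:linear} gives
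\[
\E\bigl[\cE_{0,t}\pair{v_t}{\vartheta}\bigr]=\E\bigl[\cE_{0,t}\pair{u^\eps_t}{\vartheta}\bigr].
\]
Since $h$ is arbitrary, $v_t=u^\eps_t$ almost surely.
\end{proof}

\subsection{The fluctuations}

\begin{proposition}\label{prop:rep}
Let either $\lambda=1$, or $\lambda=0$ with $\uin\in L^1$ and $V_0^\eps(T)<\infty$. Let $\vartheta$ be Borel with $|\vartheta|\leq w_\lambda$, and set
\[
H_{s,t}\coloneqq\int_{\R^d}\vartheta\bigl(X_{s,t}(x)\bigr)\nabla m_s(x)\,dx .
\]
Then, for every $t\in[0,T]$, almost surely,
\begin{equation}\label{eq:rep}
\pair{u^\eps_t-m_t}{\vartheta}=-\eps\int_0^tH_{s,t}\cdot\bW_s .
\end{equation}
Consequently, for $p\geq2$,
\begin{equation}\label{eq:fluct}
\bigl\|\pair{u^\eps_t-m_t}{\vartheta}\bigr\|_{L^p(\Omega)}\leq C_p\norm{\Gamma_\lambda}_{L^p(\Omega)}V^\eps_\lambda(t)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
The variable $H_{s,t}$ is $\F_{s,t}$-measurable, and by~\eqref{eq:Gamma},
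\begin{equation}\label{eq:Hbound}
|H_{s,t}|\leq\Gamma_\lambda\norm{\nabla m_s}_{L^1_\lambda}.
\end{equation}
So the backward integral is well defined, and~\eqref{eq:fluct} follows from~\eqref{eq:rep} by the BDG inequality.

Let $\lambda=1$ and fix a step function $h$. Since $h$ does not depend on $x$, the mean field satisfies
\[
\partial_tm+\nabla\cdot\bigl((b+\eps h)m\bigr)=\nu\Delta m+\eps h\cdot\nabla m .
\]
The last term lies in $L^1((0,T);L^1_1)$ by Proposition~\ref{prop:V}. Lemma~\ref{lem:linear} therefore gives
\begin{equation}\label{eq:duh}
\pair{m_t}{\vartheta}=\E\bigl[\cE_{0,t}\pair{u^\eps_t}{\vartheta}\bigr]+\eps\int_0^th_s\cdot\E[\cE_{s,t}H_{s,t}]\,ds .
\end{equation}
The factor $\cE_{t,T}$ has mean one and is independent of $\F_{0,t}$. We may thus replace $\cE_{0,t}$ by $\cE_{0,T}$ and $\cE_{s,t}$ by $\cE_{s,T}$ in~\eqref{eq:duh}. By~\eqref{eq:backexp} and the It\^o isometry,
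\[
\int_0^th_s\cdot\E[\cE_{s,T}H_{s,t}]\,ds=\E\Bigl[\cE_{0,T}\int_0^tH_{s,t}\cdot\bW_s\Bigr].
\]
Hence the difference of the two sides of~\eqref{eq:rep} is orthogonal to $\cE_{0,T}$ for every $h$. It belongs to $L^2(\F_{0,T})$, so it vanishes.

If $\lambda=0$, then $m_t\in L^1$ by~\eqref{eq:mean}. Apply the identity just proved to $\vartheta\ind_{\{|x|\leq R\}}$, and let $R\to\infty$ using dominated convergence and~\eqref{eq:Hbound}.
\end{proof}

\begin{remark}
For $\lambda=0$, the quadratic variation in~\eqref{eq:rep} is bounded by the deterministic number $V_0^\eps(t)$. Therefore
\[
\P\bigl(|\pair{u_t^\eps-m_t}{\vartheta}|\geq r\bigr)\leq2\exp\bigl(-r^2/(2V^\eps_0(t))\bigr)\qquad\text{whenever }|\vartheta|\leq1 .
\]
\end{remark}

\section{Zero-noise limit of the SPDE}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $p\geq2$. If $\vartheta$ is Borel and $|\vartheta|\leq w_1$, then~\eqref{eq:fluct} and~\eqref{eq:gradbias} give
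\[
\sup_{t\in[0,T]}\bigl\|\pair{u^\eps_t-u_t}{\vartheta}\bigr\|_{L^p(\Omega)}\leq C\Bigl(V_1^\eps(T)^{1/2}+\omega_1(\eps\sqrt T)\Bigr).
\]
The right-hand side tends to zero by Proposition~\ref{prop:V}. This proves (ii).

For (i), first let $\vartheta\in C_c^1(\R^d)$. By~\eqref{eq:push}, \eqref{eq:disp} and~\eqref{eq:Gamma},
\[
|\pair{u^\eps_t-u^\eps_{t'}}{\vartheta}|\leq C_\vartheta\Gamma_1\bigl(A|t-t'|+2\eps W^*\bigr)\qquad\text{for all }t,t'\in[0,T].
\]
Apply (ii) at the finitely many times $jT/N$, $0\leq j\leq N$. We obtain
\[
\limsup_{\eps\to0}\Bigl\|\sup_t|\pair{u^\eps_t-u_t}{\vartheta}|\Bigr\|_{L^p(\Omega)}\leq\frac{C_\vartheta}{N}+\sup_{|t-t'|\leq T/N}|\pair{u_t-u_{t'}}{\vartheta}| .
\]
This tends to zero as $N\to\infty$, because $u\in C([0,T];L^1_\loc)$. Given $\vartheta\in C_c(\R^d)$ and $\delta>0$, choose $\vartheta'\in C_c^1(\R^d)$ with $|\vartheta-\vartheta'|\leq\delta w_1$. By~\eqref{eq:Gamma},
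\[
\sup_t|\pair{u^\eps_t-u_t}{\vartheta-\vartheta'}|\leq\delta(\Gamma_1+1)M\norm{w_1}_{L^1},
\]
and (i) follows.

Finally, let $\uin\in L^1$. By~\eqref{eq:disp},
\[
\sup_t|u^\eps_t|\bigl(\{|x|\geq R\}\bigr)\leq\int_{\{|x|\geq R-AT-W^*\}}|\uin|\,dx .
\]
The right-hand side does not depend on $\eps$, and it tends to zero in $L^p(\Omega)$ as $R\to\infty$. Its expectation bounds $\int_{|x|\geq R}|m^\eps_t|\,dx$ by~\eqref{eq:mean}, and hence also $\int_{|x|\geq R}|u_t|\,dx$ by Fatou's lemma. Multiplying $\vartheta$ by a continuous cut-off function therefore reduces the last assertions to (i) and (ii).
\end{proof}

\subsection{Rates}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
By~\eqref{eq:doubling}, we have $\omega_\lambda(r)\leq CLr^\sigma$ for $r\leq\sqrt T$. Then~\eqref{eq:gradbias} gives $\norm{m_t-u_t}_{L^1_\lambda}\leq CL(\eps\sqrt t)^\sigma$ and, for $0\leq t'\leq t\leq T$,
\begin{equation}\label{eq:Vinc}
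V^\eps_\lambda(t)-V^\eps_\lambda(t')\leq CL^2\eps^{2\sigma}\int_{t'}^ts^{\sigma-1}\,ds\leq CL^2\eps^{2\sigma}(t-t')^\sigma .
\end{equation}
Together with~\eqref{eq:fluct}, this proves (i). When $\lambda=0$ we have $\Gamma_0=1$, so no constant depends on $f$.

For (ii), it remains to estimate the supremum of $Z_t\coloneqq\pair{u^\eps_t-m_t}{\vartheta}$. This process is continuous and $Z_0=0$. For $t'<t$, formula~\eqref{eq:rep} gives
\[
Z_t-Z_{t'}=-\eps\int_{t'}^tH_{s,t}\cdot\bW_s-\eps\int_0^{t'}(H_{s,t}-H_{s,t'})\cdot\bW_s .
\]
Since $|\nabla\vartheta|\leq w_\lambda$, it follows from~\eqref{eq:disp} and~\eqref{eq:Gamma} that
\[
|H_{s,t}-H_{s,t'}|\leq\Gamma_\lambda\bigl(A(t-t')+\eps|W_t-W_{t'}|\bigr)\norm{\nabla m_s}_{L^1_\lambda}\qquad(s\leq t').
\]
Apply the BDG inequality to both integrals, using~\eqref{eq:Hbound} for the first one. By~\eqref{eq:Vinc}, for every $p\geq2$,
\[
\norm{Z_t-Z_{t'}}_{L^p(\Omega)}\leq CL\eps^\sigma\bigl((t-t')^{\sigma/2}+(t-t')^{1/2}\bigr)\leq CL\eps^\sigma(t-t')^{\sigma/2}.
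\]
For $p>2/\sigma$, Kolmogorov's continuity estimate yields $\norm{\sup_t|Z_t|}_{L^p(\Omega)}\leq CL\eps^\sigma$. Smaller exponents follow from H\"older's inequality.
\end{proof}

\subsection{Optimality of the rates}

\begin{proposition}\label{prop:sharp}
Fix $t\in(0,T]$.
\begin{enumerate}[label=(\roman*)]
\item Let $f$ be any locally Lipschitz flux, and let $\uin$ be bounded with finite total variation. If $\vartheta\in C_c^\infty(\R^d)$ and $\pair{u_t}{\nabla\vartheta}\neq0$, then
\[
\liminf_{\eps\to0}\eps^{-1}\bigl\|\pair{u^\eps_t-u_t}{\vartheta}\bigr\|_{L^2(\Omega)}>0 .
\]
\item For every $\sigma\in(0,1)$ and $d\geq1$ there are a smooth flux, a bounded datum with $\omega_1(r)=O(r^\sigma)$, and a bounded Borel function $\vartheta$ with bounded support, such that
\[
\liminf_{\eps\to0}\eps^{-\sigma}\,\E\bigl|\pair{u^\eps_t-u_t}{\vartheta}\bigr|>0 .
\]
If $d\geq2$, one can take $\vartheta\in C_c^\infty(\R^d)$.
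\end{enumerate}
\end{proposition}

\begin{proof}
(i) Here $\omega_0(r)\leq Cr$, so $\norm{\nabla m_s}_{L^1}\leq C$ uniformly in $s$ and $\eps$ by~\eqref{eq:gradbias}. We have
\[
H_{s,t}+\pair{m_s}{\nabla\vartheta}=\pair{\nabla m_s}{\vartheta\circ X_{s,t}-\vartheta},
\]
and by~\eqref{eq:disp} the $L^2(\Omega)$ norm of this vector is at most $C(t-s+\eps)$. Also, $\pair{m_s}{\nabla\vartheta}$ converges uniformly in $s$ to the continuous function $\pair{u_s}{\nabla\vartheta}$. Hence there is $\delta>0$ such that
\[
\norm{H_{s,t}}_{L^2(\Omega)}\geq\tfrac12|\pair{u_t}{\nabla\vartheta}|\qquad\text{for a.e. $s\in(t-\delta,t)$ and all small }\eps .
\]
The mean square error is at least the variance of $\pair{u^\eps_t}{\vartheta}$, which equals $\eps^2\int_0^t\E|H_{s,t}|^2ds$ by~\eqref{eq:rep}. This proves (i).

(ii) Let $D_k\subset\R^k$ be the sets of Lemma~\ref{lem:set}. For any $d$, take $f=0$ and $\uin=\vartheta=\ind_{D_d}$. Then $u_t=\uin$ and $u^\eps_t=\uin(\cdot-\eps W_t)$, so
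\[
\pair{u^\eps_t-u_t}{\vartheta}=-\bigl|(D_d+\eps W_t)\setminus D_d\bigr| .
\]
The claim follows from Lemma~\ref{lem:set}.

Now let $d\geq2$, write $x=(x',x_d)$ and $D=D_{d-1}$, and take
\[
f(v)=(0,\dots,0,q(v)),\qquad q(v)=v^2-v,\qquad\uin(x)=\ind_D(x')\ind_{\{x_d<0\}} .
\]
Then $\omega_1(r)=O(r^\sigma)$ and $A=3$. The jump from $1$ to $0$ is a stationary entropy shock for $q$, so $u_t=\uin$. Let $n_s(x')$ be the solution of $\partial_sn=\nu\Delta n$ with datum $\ind_D$. As a function of $x$, it also solves the differential equation in~\eqref{eq:visc}, and $0\leq m,n\leq1$.

Both $m$ and $n-m$ solve linear equations of the form~\eqref{eq:linear}, with $h=0$, $F=0$ and drifts bounded by $3$. Their data are supported in $\{x_d\leq0\}$ and $\{x_d\geq0\}$, respectively. Put $R\coloneqq3T+1$. A trajectory of either flow can move a distance $R$ from its initial point only if $\eps W^*\geq1$. So Lemma~\ref{lem:linear} and~\eqref{eq:Gamma} give, uniformly in $s\leq T$,
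\begin{equation}\label{eq:finite-speed}
\int_{\{x_d\geq R\}}|m_s|w_1\,dx+\int_{\{x_d\leq-R\}}|n_s-m_s|w_1\,dx\leq C\,\E\bigl[\Gamma_1\ind_{\{\eps W^*\geq1\}}\bigr]\leq C\eps^2 .
\end{equation}

Choose $\vartheta(x)=\chi(x')\zeta(x_d)$, where $\chi$ and $\zeta$ are smooth and compactly supported, $\chi=1$ near $\overline D$, and $\zeta=1$ on $[-R,R]$. Test~\eqref{eq:visc} with $\vartheta$. Using~\eqref{eq:finite-speed} and $\int_{-\infty}^{-R}\zeta'=1$, we get
\begin{align*}
\pair{m_t-u_t}{\vartheta}&=\int_0^t\!\!\int_{\R^d}q(m_s)\chi\zeta'\,dx\,ds+O(\eps^2)\\
&=-\int_0^t\!\!\int_{\R^{d-1}}\chi\,n_s(1-n_s)\,dx'\,ds+O(\eps^2).
\end{align*}
The integral of $n_s$ over $\{\chi\neq1\}$ is $O(\eps^2)$ by Chebyshev's inequality, so $\chi$ may be dropped. If $W'$ is a Brownian motion in $\R^{d-1}$, then Lemma~\ref{lem:set} gives
\[
\int_{\R^{d-1}}n_s(1-n_s)\,dx'=\E\bigl|(D+\eps W'_{2s})\setminus D\bigr|\geq c\,(\eps\sqrt s)^\sigma\qquad(s\leq T).
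\]
Thus $\E|\pair{u^\eps_t-u_t}{\vartheta}|\geq|\pair{m_t-u_t}{\vartheta}|\geq c'\eps^\sigma$ for small $\eps$.
\end{proof}

In particular, when $d\geq2$ no algebraic rate holds for all bounded data, even for Burgers-type fluxes and smooth test functions.

\begin{remark}
For $d=1$ and smooth test functions, we do not claim that the exponents $\sigma<1$ are optimal. In that case $X_{s,t}$ is monotone, and an integration by parts gives $|H_{s,t}|\leq M\norm{\vartheta'}_{L^1}$ for $\vartheta\in C_c^1(\R)$. The fluctuation~\eqref{eq:rep} is then $O(\eps)$ for every bounded datum.
\end{remark}

\section{Conclusions and future work}

The perturbation of Fjordholm and {\O}rke selects the entropy solution in every dimension, for all locally Lipschitz fluxes and all bounded data. It does so at the rate given by Kuznetsov's estimate for vanishing viscosity. Two questions are not addressed here. The first is whether the trajectories of~\eqref{eq:sde} converge when $d\geq2$; our argument gives no information on this. The second is whether, for fluxes that are only Lipschitz, uniqueness in Proposition~\ref{prop:wp} extends to solutions adapted to a larger filtration.

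\appendix

\section{Sets with a prescribed modulus of continuity}

\begin{lemma}\label{lem:set}
For $\sigma\in(0,1)$ and $k\geq1$ there is a bounded open set $D_k\subset\R^k$ such that
\[
\tfrac12|h_1|^\sigma\leq\bigl|(D_k+h)\setminus D_k\bigr|\leq C|h|^\sigma\qquad\text{for }|h|\leq1 .
\]
\end{lemma}

\begin{proof}
Let $\ell_j\coloneqq j^{-1/(1-\sigma)}$, which is summable. Let $D_1$ be a union of consecutive open intervals, the $j$th of which has length $\ell_j$ and is followed by a gap of length $\ell_j$. The measure in question is even in $h$, so let $0<h\leq1$. Exactly $N\coloneqq\lfloor h^{\sigma-1}\rfloor$ of the intervals have length at least $h$. Each of them contributes a set of measure $h$, lying in the following gap, to $(D_1+h)\setminus D_1$. Hence
\[
\tfrac12h^\sigma\leq Nh\leq\bigl|(D_1+h)\setminus D_1\bigr|\leq Nh+\sum_{j>N}\ell_j\leq Ch^\sigma .
\]
For $k\geq2$, take $D_k\coloneqq D_1\times(0,1)^{k-1}$. Then $|(D_k+h)\setminus D_k|$ lies between $|(D_1+h_1)\setminus D_1|$ and the same quantity plus $C|h|$.
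\end{proof}

\end{document}
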